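\documentclass{amsart}
\usepackage[mathscr]{eucal}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\swapnumbers
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Not}[equation]{Notation}
\newtheorem{Rec}[equation]{Recollection}
\newtheorem{Rem}[equation]{Remark}
\newtheorem{Exa}[equation]{Example}

\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cQ}{\mathscr{Q}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\ideal}[1]{\langle #1\rangle}
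\newcommand{\pow}[1]{^{\otimes #1}}
\newcommand{\inv}{^{-1}}
\newcommand{\sminus}{\smallsetminus}

\title{A short proof of the patch-density theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18F99, 18G80}
\keywords{tensor-triangular geometry, patch topology, tensor-nilpotence}

\begin{document}

\begin{abstract}
Balmer and Gallauer showed that a family of tt-functors out of a rigid
tt-category has patch-dense image on spectra exactly when it detects
$\otimes$-nilpotence among the morphisms that are $\otimes$-nilpotent on their
cones. We give a simpler proof. To each such morphism we attach a constructible
set, which is empty if and only if the morphism is $\otimes$-nilpotent. This
criterion holds without rigidity and yields both implications at once.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to prove a theorem of Balmer and
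Gallauer~\cite{BG25} in the way one solves the following exercise. Given
homomorphisms of commutative rings $R\to R_i$, the images of the spaces
$\Spec(R_i)$ have Zariski-dense union in~$\Spec(R)$ if and only if every element
of~$R$ that becomes nilpotent in each~$R_i$ is already nilpotent. One only needs
three facts about the principal opens~$D(r)$: they are compatible with base
change, they form a basis, and $D(r)$ is empty exactly when $r$ is nilpotent.
There is no reason to treat the two implications separately.

Now replace rings by tensor-triangulated categories, or tt-categories, which we
always assume essentially small. The theorem in question is
\cite[Theorem~1.2]{BG25}. We state it in the complete form of
\cite[Theorem~3.2]{BG25} and prove it in Section~\ref{sec:criterion}.

\begin{Thm}[Balmer--Gallauer]\label{Thm:main}
Let $F_i\colon\cK\to\cL_i$, for $i\in I$, be tt-functors whose source~$\cK$ is
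rigid. Write $\phi_i\colon\Spc(\cL_i)\to\Spc(\cK)$ for the induced maps and put
$Y=\bigcup_i\Img(\phi_i)$. Then these four conditions are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{it:nil} If a morphism~$f$ of~$\cK$ is $\otimes$-nilpotent on its
cone and every $F_i(f)$ is $\otimes$-nilpotent, then $f$ is $\otimes$-nilpotent.
\item\label{it:supp} The $\phi_i$ distinguish supports: if $k,\ell\in\cK$ satisfy
$Y\cap\supp(k)=Y\cap\supp(\ell)$, then $\supp(k)=\supp(\ell)$.
\item\label{it:epi} The $\phi_i$ are jointly epimorphic: two spectral maps
from~$\Spc(\cK)$ to a spectral space are equal as soon as they agree on~$Y$.
\item\label{it:dense} The set $Y$ is dense in~$\Spc(\cK)$ for the patch topology.
\end{enumerate}
\end{Thm}

Our substitute for the principal open, for a morphism $f\colon a\to b$, is
\[
D(f)=\supp(b)\sminus\supp(\cone(f)),
\]
the locus where $f$ is an isomorphism between non-zero objects. For morphisms
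that are $\otimes$-nilpotent on their cones, the three facts above remain true,
with the patch topology in place of the Zariski topology. They are
formula~\eqref{eq:base-change}, Lemma~\ref{Lem:basis} and
Proposition~\ref{Prop:criterion}.

The only earlier proof that we know is the one in~\cite{BG25}, which extends
Balmer's argument for a single functor~\cite[Theorem~1.4]{Bal18}. It uses a
different argument in each direction. For \ref{it:nil}$\Rightarrow$\ref{it:supp},
it identifies the tt-ideal generated by a rigid object with the nilpotence locus
of the fiber of coevaluation (see \cite[Corollary~2.11]{Bal18}), removes tensor
powers by rigidity, and transports duals and coevaluations along~$F_i$ in order
to repeat this in~$\cL_i$. For \ref{it:supp}$\Rightarrow$\ref{it:nil}, it splits
the cone of $F_i(f\pow{n})$ and shows that the support of $\cone(f\pow{n})$ is
independent of~$n$, by way of \cite[Proposition~2.10]{Bal18}. We need neither the
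identification, nor the removal of powers, nor the transport of duals, nor the
cones of tensor powers. Duals occur once, in Lemma~\ref{Lem:basis}, and only
in~$\cK$. Both directions in~\cite{BG25} also rest on the fact that nilpotence
loci are tt-ideals~\cite[Proposition~2.12]{Bal10}. Here that work is done by the
exactness of a sequential colimit of abelian groups.

Several of our ingredients are borrowed. The morphisms in Lemma~\ref{Lem:basis}
are those of \cite{Bal18,BG25}. They go back to the proof of the thick
subcategory theorem~\cite{HS98}, and Balmer credits Sanders with recognizing
their role in~\cite{Bal18}; see \cite{BKV26} for a recent variant. For these
particular morphisms, Proposition~\ref{Prop:criterion} is
\cite[Remark~3.4(d)]{BG25}, and for rigid categories its `if' half is essentially
the last step in the proof of \cite[Theorem~3.2]{BG25}. Passing to a Verdier
quotient to invert~$f\pow{n}$ is also done in the proof of
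\cite[Proposition~2.10]{Bal18}, and our colimit is an algebraic form of the
telescopes of~\cite{DHS88,HS98}. What we add is the criterion in terms of~$D(f)$,
valid in every tt-category, with its direct proof. It applies to $f$ and to
$F_i(f)$ alike, and this makes the theorem formal.

\section{Principal constructibles}

\begin{Not}
Let $\cL$ be a tt-category. We write $\ideal{c}$ for the tt-ideal (thick
$\otimes$-ideal) generated by an object~$c$. The points of~$\Spc(\cL)$ are the
prime tt-ideals~$\cP$, and $\supp(x)=\{\cP\mid x\notin\cP\}$. A tt-functor~$F$
induces the map $\Spc(F)\colon\cQ\mapsto F\inv(\cQ)$. In a rigid tt-category,
every object~$k$ has a dual~$k^\vee$, and $k^\vee\otimes-$ is right adjoint
to~$k\otimes-$.
\end{Not}

\begin{Rec}\label{Rec:basics}
We use three foundational facts from~\cite{Bal05}, which hold in any
tt-category~$\cL$. No other result is quoted in the proof.
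\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{it:qc} The space $\Spc(\cL)$ is spectral, and its quasi-compact opens
are the complements of the supports of objects \cite[\S\,2, in particular
Proposition~2.14]{Bal05}.
\item\label{it:Verdier} For a tt-ideal~$\cP$, the Verdier quotient
$\cL\to\cL/\cP$ is a tt-functor with kernel~$\cP$ \cite[\S\,3]{Bal05}.
\item\label{it:Krull} If every prime containing~$c$ contains~$b$, then
$b\pow{m}\in\ideal{c}$ for some $m\ge1$
\cite[Lemma~2.2]{Bal05}.\footnote{This is Krull's argument. If there is no
such~$m$, take a tt-ideal~$\cP$ maximal among those containing~$c$ and no power
of~$b$. Suppose $x\otimes y\in\cP$ with $x,y\notin\cP$. The tt-ideal
$\{z\mid z\otimes y\in\cP\}$ is strictly larger than~$\cP$, so it contains
some~$b\pow{m}$. Then $\{z\mid b\pow{m}\otimes z\in\cP\}$ is strictly larger too,
so it contains some~$b\pow{n}$, which is absurd. Hence $\cP$ is a prime
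containing~$c$ but not~$b$.}
\end{enumerate}
By~\ref{it:qc}, the \emph{patch topology} is the one generated by the supports
and their complements. Since $\supp(\ell\otimes\ell')=\supp(\ell)\cap\supp(\ell')$
and $\supp(k\oplus k')=\supp(k)\cup\supp(k')$, the differences
$\supp(\ell)\sminus\supp(k)$ are a basis for it.
\end{Rec}

\begin{Def}
Let $f\colon a\to b$ be a morphism in a tt-category~$\cL$. It is
\emph{$\otimes$-nilpotent} if $f\pow{s}=0$ for some~$s\ge1$, and
\emph{$\otimes$-nilpotent on its cone} if $f\pow{s}\otimes\cone(f)=0$ for
some~$s\ge1$. The \emph{principal constructible} of~$f$ is the patch-open set
\[
D(f)=\{\,\cP\in\Spc(\cL)\mid \cone(f)\in\cP\text{ and }b\notin\cP\,\}.
\]
A tt-functor~$F$ preserves cones and tensor products. Hence it preserves both
kinds of nilpotence, and
\begin{equation}\label{eq:base-change}
D(F(f))=\Spc(F)\inv(D(f)).
\end{equation}
\end{Def}

\begin{Lem}\label{Lem:basis}
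If $\cK$ is rigid, the sets~$D(f)$, for $f$ a morphism of~$\cK$ that is
$\otimes$-nilpotent on its cone, form a basis of the patch topology
on~$\Spc(\cK)$.
\end{Lem}

\begin{proof}
Given $k,\ell\in\cK$, put $c=k^\vee\otimes k\otimes\ell$ and complete the unit of
adjunction~$\eta$ to an exact triangle
\[
a\xrightarrow{\ f\ }\ell\xrightarrow{\ \eta\ }c\longrightarrow\Sigma a.
\]
The counit is a retraction of $k\otimes\eta$. As $\eta f=0$, this gives
$k\otimes f=0$ and therefore $c\otimes f=0$. It also makes $k\otimes\ell$ a
summand of $k\otimes c$, so a prime contains~$c$ if and only if it
contains~$k\otimes\ell$. Thus $D(f)=\supp(\ell)\sminus\supp(k)$.
\end{proof}

\section{A criterion for tensor-nilpotence}\label{sec:criterion}

\begin{Prop}\label{Prop:criterion}
In any tt-category~$\cL$, let $f\colon a\to b$ be $\otimes$-nilpotent on its
cone. Then $f$ is $\otimes$-nilpotent if and only if $D(f)=\varnothing$.
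\end{Prop}

\begin{proof}
Suppose that $\cP\in D(f)$. In~$\cL/\cP$ the morphism~$f$ is invertible, so each
$f\pow{n}$ is an isomorphism onto~$b\pow{n}$, which is non-zero there because
$\cP$ is prime. Hence $f\pow{n}\neq0$.

Suppose that $D(f)=\varnothing$ and put $c=\cone(f)$. By
Recollection~\ref{Rec:basics}\,\ref{it:Krull}, we have $b\pow{m}\in\ideal{c}$ for
some~$m\ge1$. For $x\in\cL$, let
\[
H(x)=\colim_{n\ge0}\ \Hom_{\cL}\big(a\pow{(n+m)},\,b\pow{n}\otimes x\big),
\]
with transition maps $g\mapsto f\otimes g$. Sequential colimits of abelian groups
are exact, so $H$ is a homological functor, and
$\{x\mid H(x\otimes z)=0\text{ for all }z\in\cL\}$ is a tt-ideal. It
contains~$c$. Indeed, if $f\pow{s}\otimes c=0$ and $g$ has target
$b\pow{n}\otimes c\otimes z$, then $f\pow{s}\otimes g$ factors through
$f\pow{s}\otimes b\pow{n}\otimes c\otimes z=0$. Consequently $H(b\pow{m})=0$. In
particular, the class of~$f\pow{m}$ in this colimit is zero, which says that
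$f\pow{(n+m)}=0$ for some~$n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:main}]
Let $f$ be $\otimes$-nilpotent on its cone. Proposition~\ref{Prop:criterion},
applied in~$\cK$ and in each~$\cL_i$, gives together with~\eqref{eq:base-change}
\begin{align*}
f\text{ is $\otimes$-nilpotent}&\iff D(f)=\varnothing,\\
\text{every }F_i(f)\text{ is $\otimes$-nilpotent}&\iff Y\cap D(f)=\varnothing.
\end{align*}
So \ref{it:nil} says that $Y$ meets each of these sets~$D(f)$ that is non-empty.
By Lemma~\ref{Lem:basis}, this is~\ref{it:dense}.

The other two conditions are the usual point-set reformulations of density
(compare \cite[\S\,2]{BG25}).

\ref{it:dense}$\Rightarrow$\ref{it:epi}. Let $\alpha,\beta\colon\Spc(\cK)\to Z$
be spectral maps that agree on~$Y$. For $V\subseteq Z$ quasi-compact open, the
symmetric difference of $\alpha\inv(V)$ and $\beta\inv(V)$ is patch-open and
misses~$Y$, so it is empty. Such~$V$ separate the points of~$Z$, whence
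$\alpha=\beta$.

\ref{it:epi}$\Rightarrow$\ref{it:supp}. Apply \ref{it:epi} to the indicator
functions of $\supp(k)$ and $\supp(\ell)$, which are spectral maps to the
Sierpi\'nski space $\{0,1\}$ with closed point~$1$.

\ref{it:supp}$\Rightarrow$\ref{it:dense}. If $Y$ misses
$\supp(\ell)\sminus\supp(k)$, then $\supp(k\oplus\ell)$ and $\supp(k)$ have the
same intersection with~$Y$. They are therefore equal, and
$\supp(\ell)\sminus\supp(k)$ is empty.
\end{proof}

\begin{Rem}\label{Rem:non-rigid}
Rigidity entered only through Lemma~\ref{Lem:basis}. For an arbitrary
tt-category~$\cK$, the same proof shows that \ref{it:supp}, \ref{it:epi}
and~\ref{it:dense} are equivalent and imply~\ref{it:nil}.
\end{Rem}

\section{Examples}

We close by relating $D(f)$ to the opening exercise and by checking that the
hypotheses are needed.

\begin{Exa}
Let $R$ be a commutative ring, and view $r\in R$ as a morphism
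$f\colon\unit\to\unit$ of perfect complexes. Multiplication by~$r$ is
null-homotopic on~$\cone(f)$, so $f$ vanishes on its cone. For
$\mathfrak{p}\in\Spec(R)$, the prime $\{x\mid x_{\mathfrak{p}}\cong0\}$ lies
in~$D(f)$ exactly when $r\notin\mathfrak{p}$, that is, when
$\mathfrak{p}\in D(r)$.
\end{Exa}

\begin{Exa}
Proposition~\ref{Prop:criterion} fails without the hypothesis on the cone. In a
non-zero tt-category, the inclusion of a summand
$f\colon\unit\to\unit\oplus\unit$ has cone~$\unit$, so $D(f)=\varnothing$. But
each $f\pow{n}$ is a split monomorphism with source~$\unit\neq0$.
\end{Exa}

\begin{Exa}
The implication in Remark~\ref{Rem:non-rigid} cannot be reversed in general. Let
$\cL$ be the bounded derived category of finite-dimensional vector spaces over a
field, and let $\cK$ be that of finite-dimensional $\mathbb{N}$-graded vector
spaces. Forgetting the grading is a faithful tt-functor $F\colon\cK\to\cL$, so it
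satisfies~\ref{it:nil}. Let $x$ be a line in weight one. Taking the part of
weight zero is another tt-functor $\cK\to\cL$, and its kernel is a prime
containing~$x$. Hence $\supp(x)\neq\supp(\unit)$, although $F(x)\cong F(\unit)$.
So $F$ does not satisfy~\ref{it:supp}.
\end{Exa}

\begin{thebibliography}{DHS88}

\bibitem[Bal05]{Bal05}
P.~Balmer, \emph{The spectrum of prime ideals in tensor triangulated categories},
J.~Reine Angew. Math. \textbf{588} (2005), 149--168.

\bibitem[Bal10]{Bal10}
P.~Balmer, \emph{Spectra, spectra, spectra -- tensor triangular spectra versus
Zariski spectra of endomorphism rings}, Algebr. Geom. Topol. \textbf{10} (2010),
1521--1563.

\bibitem[Bal18]{Bal18}
P.~Balmer, \emph{On the surjectivity of the map of spectra associated to a
tensor-triangulated functor}, Bull. Lond. Math. Soc. \textbf{50} (2018),
487--495.

\bibitem[BG25]{BG25}
P.~Balmer and M.~Gallauer, \emph{Patch-density in tensor-triangular geometry},
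arXiv:2503.15274 (2025).

\bibitem[BKV26]{BKV26}
P.~Balmer, R.~Kommerell and E.~Van Rooy, \emph{Closed layers in tensor-triangular
geometry}, arXiv:2611.13284 (2026).

\bibitem[DHS88]{DHS88}
E.~S. Devinatz, M.~J. Hopkins and J.~H. Smith, \emph{Nilpotence and stable
homotopy theory~I}, Ann. of Math. (2) \textbf{128} (1988), 207--241.

\bibitem[HS98]{HS98}
M.~J. Hopkins and J.~H. Smith, \emph{Nilpotence and stable homotopy theory~II},
Ann. of Math. (2) \textbf{148} (1998), 1--49.

\end{thebibliography}

\end{document}
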